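\documentclass[11pt,oneside,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Erf}{Erf}
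\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Sharp Entropic Central Limit Theorems for Gram Matrices of Log-concave Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Let $X_1,\dots,X_n$ be independent isotropic log-concave random vectors in $\R^d$, and let $W=(X_i\cdot X_j/\sqrt d)_{i<j}$. We prove that $W$ is within total variation distance $C\sqrt{n^3/d}$ of an array of independent standard normal variables, and we find the limit of this distance when $d/n^3$ converges. This answers a question of Bubeck and Ganguly, whose theorem requires independent coordinates and has an additional logarithmic factor. We also prove that $W$ is within total variation distance $Cn/\sqrt d$ of the corresponding array of a Gaussian Wishart matrix. Thus the law of $W$ is universal as soon as $d\gg n^2$, and we show that this condition is optimal. The proofs rest on a bound for the relative entropy of a log-concave measure projected onto random log-concave directions. We obtain it by developing an entropic form of the projected stochastic localization method of Fang and Koike.

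\section{Introduction}

Let $X_1,\dots,X_n$ be independent isotropic random vectors in $\R^d$, that is, vectors with mean $0$ and covariance matrix $I_d$. Throughout, $n\geq2$. Consider the off-diagonal part of their normalized Gram matrix,
\[
W=(W_{ij})_{1\leq i<j\leq n},\qquad W_{ij}=\frac{X_i\cdot X_j}{\sqrt d}.
\]
We write $W^G$ for this array when all the $X_i$ are standard Gaussian, and $Z$ for an array of $\binom n2$ independent $N(0,1)$ variables. We ask how large $d$ must be, in terms of $n$, for $W$ to be close to $Z$ in total variation. When this happens, no test based on the inner products can detect that they come from points in a Euclidean space.

In the Gaussian case the answer is $d\gg n^3$. This was found by Bubeck, Ding, Eldan and R\'acz \cite{BDER16} and by Jiang and Li \cite{JL15}, and R\'acz and Richey \cite{RR19} computed the distance in the critical window. These proofs use the formula for the Wishart density. Bubeck and Ganguly \cite{BG18} replaced that formula by an entropic argument. They showed that, if all $nd$ coordinates are i.i.d.\ with a log-concave law, then
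\begin{equation}\label{eq:bg}
\dtv(W,Z)\to0\qquad\text{provided that}\qquad \frac{d}{n^3\log^2d}\to\infty.
\end{equation}
They left open whether such a theorem holds when the $X_i$ are independent log-concave vectors whose coordinates are dependent, for instance uniform points in an isotropic convex body.

Later work has treated several related settings. Wasserstein bounds are known for i.i.d.\ coordinates with finite sixth moment \cite{FK22}, for correlated Gaussian entries \cite{NZ22}, and for matrices whose columns, rather than rows, are independent, unconditional and uniformly log-concave \cite{Mi22}. The total variation threshold for anisotropic Gaussian vectors was found in \cite{BBH24}. For general log-concave vectors, the closest work that we know concerns a single inner product. Jiang, Lee and Vempala \cite{JLV20} conjectured that $W_{12}$ is within $2$-Wasserstein distance $C/\sqrt d$ of $N(0,1)$, and Liu \cite{Liu26} obtained this bound from Stein kernels and the estimates of Letwin \cite{Le26}.

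We answer the question of Bubeck and Ganguly, with no logarithmic loss. We first fix the terminology.

\begin{definition}[Log-concavity]
A probability measure on $\R^d$, or a random vector with this law, is called \textit{log-concave} if it has a density $e^{-V}$ with $V:\R^d\to\R\cup\{\infty\}$ convex.
\end{definition}

\begin{definition}[Relative entropy]
For probability measures $\nu\ll\rho$, put $\KL(\nu\|\rho)=\int\log(d\nu/d\rho)\,d\nu$, and put $\KL(\nu\|\rho)=\infty$ if $\nu\not\ll\rho$. We write $\dtv(\nu,\rho)=\sup_A|\nu(A)-\rho(A)|$. The same symbols are applied to random vectors through their laws.
\end{definition}

We use $C$ and $c$ for positive universal constants whose values may change. We rely on the recent proof of the Kannan--Lov\'asz--Simonovits conjecture by Bizeul, Klartag and Lehec \cite{BKL26}; see also \cite{BK26}. It states that every isotropic log-concave vector $\xi$, in any dimension, satisfies
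\begin{equation}\label{eq:kls}
\Var f(\xi)\leq C\,\E|\nabla f(\xi)|^2
\end{equation}
for all locally Lipschitz $f$ with $\E f(\xi)^2<\infty$.

\begin{theorem}\label{thm:goe}
Let $X_1,\dots,X_n$ be independent isotropic log-concave random vectors in $\R^d$, not necessarily identically distributed. Then
\begin{equation}\label{eq:goe-tv}
\dtv(W,Z)\leq C\sqrt{\frac{n^3}{d}}.
\end{equation}
Moreover, if $n^2\leq cd$, then
\begin{equation}\label{eq:goe-kl}
\KL(W\|Z)\leq C\,\frac{n^3}{d}.
\end{equation}
\end{theorem}

Even for i.i.d.\ coordinates, Theorem \ref{thm:goe} improves \eqref{eq:bg} by removing the logarithm. By Talagrand's transport inequality, \eqref{eq:goe-kl} also bounds the $2$-Wasserstein distance by $C\sqrt{n^3/d}$. The case $n=2$ of that bound is the one conjectured in \cite{JLV20}.

The threshold $n^3$ is caused by the geometry of inner products and not by the laws of the $X_i$. Our second result shows that these laws become invisible much earlier.

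\begin{theorem}\label{thm:univ}
Under the assumptions of Theorem \ref{thm:goe},
\begin{equation}\label{eq:univ}
\dtv(W,W^G)\leq C\,\frac{n}{\sqrt d}.
\end{equation}
\end{theorem}

For $n^2\ll d\ll n^3$, the array $W$ is therefore far from $Z$ and yet indistinguishable from its Wishart counterpart. The bounds pass to every function of $W$. For example, join $i$ and $j$ by an edge when $W_{ij}\geq s$. For every $s\in\R$, the resulting random geometric graph is within $Cn/\sqrt d$ of the graph built from Gaussian points, and within $C\sqrt{n^3/d}$ of an Erd\H{o}s--R\'enyi graph.

Theorem \ref{thm:univ} also allows us to describe the whole transition. Let $\Erf(x)=2\pi^{-1/2}\int_0^xe^{-u^2}du$.

\begin{theorem}\label{thm:window}
Under the assumptions of Theorem \ref{thm:goe}, let $d\to\infty$, and let $n$ and the laws of the $X_i$ depend on $d$ in such a way that $d/n^3\to\gamma\in[0,\infty]$. Then
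\[
\dtv(W,Z)\to\Erf\left(\frac{1}{4\sqrt{3\gamma}}\right),
\]
where the limit is understood as $1$ for $\gamma=0$ and as $0$ for $\gamma=\infty$.
\end{theorem}

In particular, the threshold in Theorem \ref{thm:goe} is optimal for every choice of the laws. The threshold in Theorem \ref{thm:univ} is optimal over the class of log-concave laws, as the next result shows.

\begin{proposition}\label{prop:sharp}
Suppose that the $nd$ coordinates of $X_1,\dots,X_n$ are independent, each with the law of a standard exponential variable minus its mean. If $d/n^2\to0$, then $\dtv(W,W^G)\to1$.
\end{proposition}

\begin{remark}
Bubeck and Ganguly also mention the model in which the $d$ columns of the matrix $(X_1,\dots,X_n)^\top$ are i.i.d.\ isotropic log-concave vectors in $\R^n$. In that model the limit need not be $Z$. If $n=2$ and the columns are uniform on the disc of radius $2$, then $W_{12}$ converges in law to $N(0,2/3)$. We do not study approximation by a Gaussian array with a different covariance.
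\end{remark}

As in \cite{BG18}, we reveal the vectors one at a time and use the chain rule for relative entropy. The new row of $W$ is a projection of $X_{k+1}$ onto the directions $X_1,\dots,X_k$. For independent coordinates, such a projection is a sum of independent vectors, and \cite{BG18} exploits this structure. It is absent here.

Our substitute comes from the work of Fang and Koike \cite{FK24} on sums of log-concave vectors, which builds on \cite{El13,EMZ20}. They apply stochastic localization to the whole vector, but they measure the error only after a projection, so that the ambient dimension almost disappears. Early times are controlled by moments of the covariance process, and late times by uniform log-concavity. Their argument produces a coupling, which gives no information on total variation. We carry out the same plan for entropy. We express the relative entropy of an arbitrary projection as an integral along the localization, and a quadratic regression then cancels the leading term of the integrand. This cancellation is the reason for the threshold $n^2$.

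Section \ref{sec:proj} states the projected entropy bound and derives Theorems \ref{thm:goe}--\ref{thm:window} from it. Section \ref{sec:proof} proves the bound, and Section \ref{sec:sharp} proves Proposition \ref{prop:sharp}.

\paragraph{Notations.}
For matrices and multilinear forms, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Hilbert--Schmidt norm and inner product. The operator norm is $\|\cdot\|_{op}$, and $\preceq$ is the positive semidefinite order. For a symmetric multilinear form $T$ on $\R^d$ and a symmetric matrix $M$, we put $T(M,\cdot)=\sum_{a,b}M_{ab}T(e_a,e_b,\cdot)$ and $\tr T=T(I_d,\cdot)$. We write $T(x^j,\cdot)$ when $x$ fills $j$ arguments. For a $k\times d$ matrix $\Theta$, the form $T[\Theta]$ on $\R^k$ is obtained by composing every argument of $T$ with $\Theta^\top$, and $\Theta\mu$ is the image of a measure $\mu$ under $\Theta$. The cumulant of order $r$ of a vector $Y$ is denoted by $\kappa_r(Y)$, so that $\kappa_r(\Theta Y)=\kappa_r(Y)[\Theta]$. Differential entropy is denoted by $h$.

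\section{Projected entropy bounds}\label{sec:proj}

Let $\nu$ be a measure on $\R^k$ with invertible covariance matrix $S$. We write $\cD(\nu)$ for its relative entropy with respect to the Gaussian measure $\gamma_\nu$ with the same mean and covariance. Thus
\[
\cD(\nu)=\tfrac12\log\det(2\pi eS)-h(\nu).
\]
The logarithm of a Gaussian density is quadratic. Hence, for every non-degenerate Gaussian measure $\rho$,
\begin{equation}\label{eq:pyth}
\KL(\nu\|\rho)=\cD(\nu)+\KL(\gamma_\nu\|\rho).
\end{equation}

\begin{definition}[Log-concave frame]
A \textit{log-concave frame of size $k$} is a random $k\times d$ matrix $\Theta=d^{-1/2}(\xi_1,\dots,\xi_k)^\top$, where $\xi_1,\dots,\xi_k$ are independent isotropic log-concave vectors in $\R^d$.
\end{definition}

A frame of size $k\leq d$ has rank $k$ almost surely. The main results follow from the next theorem.

\begin{theorem}\label{thm:proj}
Let $\mu$ be an isotropic log-concave measure on $\R^d$, and let $\Theta$ be a log-concave frame of size $k$, where $k^2\leq cd$. Then
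\[
\E\,\cD(\Theta\mu)\leq C\,\frac kd.
\]
\end{theorem}

\begin{remark}
For a Gaussian frame, Theorem \ref{thm:proj} is a version of the central limit theorem for convex bodies \cite{Kl07}; see \cite{Kl26} for sharp rates for one-dimensional marginals. We need frames with arbitrary log-concave laws, for which rotational invariance is not available.
\end{remark}

We record two consequences of \eqref{eq:kls}. Let $\xi$ be isotropic and log-concave. First,
\begin{equation}\label{eq:quad}
\Var(\xi^\top M\xi)\leq C\|M\|^2
\end{equation}
for every symmetric matrix $M$. Second, by the Gromov--Milman theorem \cite{GM83}, a $1$-Lipschitz function $f$ satisfies
\begin{equation}\label{eq:conc}
P\big(|f(\xi)-\operatorname{med}f(\xi)|\geq r\big)\leq Ce^{-cr},\qquad r\geq0.
\end{equation}
Since $\E(\xi_i^\top M\xi_j)^2=\|M\|^2$ for $i\neq j$, it follows from \eqref{eq:quad} that every log-concave frame satisfies
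\begin{equation}\label{eq:frame2}
\E\Big\|\Theta M\Theta^\top-\frac{\tr M}{d}I_k\Big\|^2\leq C\,\frac{k^2}{d^2}\|M\|^2.
\end{equation}

\begin{lemma}\label{lem:smin}
For every $a\in(0,1]$ there are $c_a,C_a>0$ with the following property. If $0\preceq M\preceq I_d$, $\tr M\geq ad$ and $k^2\leq c_ad$, then a log-concave frame of size $k$ satisfies
\[
P\big(\Theta M\Theta^\top\succeq\tfrac a2I_k\big)\geq1-C_ae^{-c_a\sqrt d}.
\]
\end{lemma}

\begin{proof}
Put $f=\min_{|u|=1}|M^{1/2}\sum_iu_i\xi_i|$. Then $f^2/d$ is the smallest eigenvalue of $\Theta M\Theta^\top$. We have $\|M\|^2\leq d$. If $c_a$ is small, \eqref{eq:frame2} and Markov's inequality give $P(f^2\geq3ad/4)\geq3/4$. Moreover, $f$ is a $1$-Lipschitz function of the isotropic log-concave vector $(\xi_1,\dots,\xi_k)\in\R^{kd}$. The claim follows from \eqref{eq:conc}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:goe} and \ref{thm:univ}]
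The total variation bounds are trivial when $n^2>cd$, so we assume $n^2\leq cd$. Let $\mu_i$ be the law of $X_i$, and put
\[
\Theta_k=d^{-1/2}(X_1,\dots,X_k)^\top,\qquad S_k=\Theta_k\Theta_k^\top,\qquad W^{(k)}=(W_{ij})_{i<j\leq k}.
\]
Then $W^{(k+1)}$ consists of $W^{(k)}$ and the row $\Theta_kX_{k+1}$. Let $\hat S_k$ be the matrix $S_k$ with its diagonal entries replaced by $1$. It is a function of $W^{(k)}$. We consider two choices of matrices $\Gamma_k=\Gamma_k(W^{(k)})$:
\begin{itemize}
\item[(a)] $\Gamma_k=I_k$;
\item[(b)] $\Gamma_k=\hat S_k$ if $\hat S_k\succeq\frac14I_k$, and $\Gamma_k=I_k$ otherwise.
\end{itemize}
Let $Q$ be the law of an array generated row by row, with the new row drawn from $N(0,\Gamma_k)$ given the previous ones. In case (a), $Q$ is the law of $Z$. In case (b), we denote it by $Q_*$; it depends only on $n$ and $d$.

The conditional law of the new row of $W$ given $W^{(k)}$ is a mixture of the measures $\Theta_k\mu_{k+1}$. By the chain rule, the convexity of relative entropy and \eqref{eq:pyth},
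\begin{equation}\label{eq:chain}
\KL(W\|Q)\leq\sum_{k=1}^{n-1}\big(\E\,\cD(\Theta_k\mu_{k+1})+\E J_k\big),\qquad J_k:=\KL\big(N(0,S_k)\,\|\,N(0,\Gamma_k)\big).
\end{equation}
Theorem \ref{thm:proj} bounds the first term in the sum by $Ck/d$.

To bound the second, let $E_k$ be the event that $S_k\succeq\frac12I_k$ and $\big||X_i|^2/d-1\big|\leq\frac14$ for all $i\leq k$. By Lemma \ref{lem:smin}, \eqref{eq:quad} and \eqref{eq:conc}, we have $P(E_k^c)\leq Cke^{-c\sqrt d}$. On $E_k$ we have $\hat S_k\succeq\frac14I_k$. Bounding $J_k$ by the symmetrized relative entropy, we get
\[
J_k\leq\tfrac12\tr\big(\Gamma_k^{-1}(S_k-\Gamma_k)S_k^{-1}(S_k-\Gamma_k)\big)\leq4\|S_k-\Gamma_k\|^2\qquad\text{on }E_k.
\]
In case (a), \eqref{eq:frame2} gives $\E[J_k1_{E_k}]\leq Ck^2/d$. In case (b), the matrix $S_k-\Gamma_k$ is diagonal on $E_k$, and \eqref{eq:quad} gives $\E[J_k1_{E_k}]\leq Ck/d$.

It remains to treat $E_k^c$. We always have $\Gamma_k\succeq\frac14I_k$ and $\tr\Gamma_k=k$, so $\det\Gamma_k\leq1$. Hence $J_k\leq2\tr S_k-\frac12\log\det S_k$. Choose a unit vector $u_i$ orthogonal to $X_1,\dots,X_{i-1}$, as a measurable function of these vectors. Then $\det S_k\geq\prod_{i\leq k}\big((u_i\cdot X_i)^2/d\big)$. Given $u_i$, the variable $u_i\cdot X_i$ is log-concave with variance $1$, so its density is at most $1$. It follows that $(\E J_k^2)^{1/2}\leq Ck\log(2d)$. The Cauchy--Schwarz inequality now gives $\E[J_k1_{E_k^c}]\leq C/d$.

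Summing over $k$ in \eqref{eq:chain}, we obtain \eqref{eq:goe-kl} in case (a), and
\begin{equation}\label{eq:qstar}
\KL(W\|Q_*)\leq Cn^2/d
\end{equation}
in case (b). Pinsker's inequality yields \eqref{eq:goe-tv}. Since \eqref{eq:qstar} applies to both $W$ and $W^G$, Pinsker's inequality and the triangle inequality yield \eqref{eq:univ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
The case $\gamma=\infty$ follows from \eqref{eq:goe-tv}. Suppose that $0<\gamma<\infty$, so that $n\to\infty$ and $n^2/d\to0$. Take standard Gaussian vectors $G_1,\dots,G_n$ defining $W^G$, and put $D_i=(|G_i|^2-d)/\sqrt d$. Let $D'\sim N(0,2I_n)$ be independent of $Z$. The theorem of R\'acz and Richey \cite{RR19} states that
\begin{equation}\label{eq:rr}
\dtv\big((W^G,D),(Z,D')\big)\to\Erf\big(1/(4\sqrt{3\gamma})\big).
\end{equation}

We need to remove the diagonal. Repeat the proof of \eqref{eq:qstar} for the Gaussian vectors, revealing $D_{k+1}$ after the row $\Theta_kG_{k+1}$, for $0\leq k<n$. Let $\Pi_k$ be the orthogonal projection onto the span of $G_1,\dots,G_k$. Given these vectors and the new row, $|G_{k+1}|^2$ is the known quantity $|\Pi_kG_{k+1}|^2$ plus an independent $\chi^2_{d-k}$ variable. So $D_{k+1}$ has conditional mean $(|\Pi_kG_{k+1}|^2-k)/\sqrt d$, whose second moment is $2k/d$, and conditional variance $2(1-k/d)$. Stirling's formula gives $\cD(\chi^2_j)\leq C/j$. By \eqref{eq:pyth}, the expected relative entropy of this conditional law with respect to $N(0,2)$ is at most $C(k+1)/d$. Therefore
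\[
\KL\big((W^G,D)\,\|\,Q_*\otimes N(0,2I_n)\big)\leq Cn^2/d\to0.
\]
Thus the left side of \eqref{eq:rr} equals $\dtv(Q_*,Z)+o(1)$. By \eqref{eq:qstar}, this equals $\dtv(W,Z)+o(1)$.

Finally, let $\gamma=0$ and fix $\gamma'>0$. For large $d$ we may keep only the first $\lfloor(d/\gamma')^{1/3}\rfloor$ vectors, which cannot increase the distance. Hence $\liminf\dtv(W,Z)\geq\Erf(1/(4\sqrt{3\gamma'}))$. Let $\gamma'\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{thm:proj}}\label{sec:proof}

Besides \eqref{eq:kls}, we use the slicing theorem of Klartag and Lehec \cite{KL25a}. In its entropic form \cite{BM11}, it states that
\begin{equation}\label{eq:slicing}
\cD(\nu)\leq Ck\qquad\text{for every log-concave measure $\nu$ on }\R^k.
\end{equation}

\subsection{Entropy identity}

In this subsection, $\Theta$ is a deterministic $k\times d$ matrix of rank $k$. Let $Y$ be a centered log-concave vector in $\R^d$ with covariance matrix $\Sigma$. Put $S=\Theta\Sigma\Theta^\top$ and $U=S^{-1/2}\Theta Y$, so that $U$ is isotropic and log-concave. For $l=1,\dots,d$, define
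\[
b_l=\E[Y_lU],\qquad M_l=\E[Y_lUU^\top],\qquad R_l=\E[Y_l\,|\,U]-b_l\cdot U.
\]
Thus $R_l$ is the nonlinear part of the regression of $Y_l$ on $U$. Set
\begin{equation}\label{eq:xi}
\Xi(Y,\Theta)=\sum_{l=1}^d\Big(\frac14\|M_l\|^2-\frac12\E R_l^2\Big).
\end{equation}
Note that $\Xi(\lambda Y,\Theta)=\lambda^2\Xi(Y,\Theta)$ for $\lambda>0$. For a log-concave measure $\nu$, we write $\Xi(\nu,\Theta)$ for the value at a centered vector whose law is a translate of $\nu$.

We have two crude bounds:
\begin{equation}\label{eq:crude}
\sum_l\|M_l\|^2\leq Ck^2\|\Sigma\|_{op},\qquad\sum_l\|M_l\|^2\leq\|\Sigma^{-1}\|_{op}^2\|\kappa_3(Y)\|^2.
\end{equation}
The first follows by applying
\begin{equation}\label{eq:bessel}
|\Cov(f,Y)|^2\leq\|\Sigma\|_{op}\Var f
\end{equation}
to $f=U_iU_j$ and using \eqref{eq:quad}. For the second, the matrix $P=S^{-1/2}\Theta\Sigma^{1/2}$ satisfies $PP^\top=I_k$, and $M_l=P\Sigma^{-1/2}\E[Y_lYY^\top]\Sigma^{-1/2}P^\top$.

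We recall Eldan's stochastic localization \cite{El13}, in the form used in \cite{KL25a,KL25b}. Let $\mu$ be log-concave with compact support. Take $X\sim\mu$ and an independent standard Brownian motion $(B_t)$. Put $\eta_t=tX+B_t$, and let $(\cF_t)$ be the filtration generated by $(\eta_t)$. The conditional law of $X$ given $\cF_t$ is
\[
\mu_t(dx)\propto e^{\eta_t\cdot x-t|x|^2/2}\mu(dx).
\]
Let $a_t$ and $A_t$ be its mean and covariance matrix. The process $\wt B_t=\eta_t-\int_0^ta_sds$ is an $(\cF_t)$-Brownian motion, and
\begin{equation}\label{eq:dA}
dA_t=\sum_l\kappa_3(\mu_t)(\cdot,\cdot,e_l)\,d\wt B_{t,l}-A_t^2\,dt.
\end{equation}
By the Brascamp--Lieb inequality \cite{BL76}, $\mu_t$ satisfies a Poincar\'e inequality with constant $1/t$. In particular, $A_t\preceq I_d/t$.

\begin{proposition}\label{prop:identity}
For every $T>0$,
\begin{equation}\label{eq:identity}
\cD(\Theta\mu)=\E\,\cD(\Theta\mu_T)+\E\int_0^T\Xi(\mu_t,\Theta)\,dt.
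\end{equation}
Consequently, for every $(\cF_t)$-stopping time $\tau$,
\begin{equation}\label{eq:stopped}
\cD(\Theta\mu)\leq\E\,\cD(\Theta\mu_T)+\E\int_0^{T\wedge\tau}\Xi(\mu_t,\Theta)\,dt+Ck\,P(\tau<\infty).
\end{equation}
\end{proposition}

\begin{proof}
Let $S_t$, $b_{l,t}$, $M_{l,t}$ and $R_{l,t}$ be the objects defined above for the measure $\mu_t$, and let $\E_t$ denote integration against $\mu_t$. We have $\sum_l|b_{l,t}|^2=\tr(S_t^{-1}\Theta A_t^2\Theta^\top)$. By \eqref{eq:dA} and It\^o's formula,
\[
d\log\det S_t=\sum_l\tr(M_{l,t})\,d\wt B_{t,l}-\sum_l\Big(|b_{l,t}|^2+\frac12\|M_{l,t}\|^2\Big)dt.
\]
All the coefficients are bounded, by compactness of the support, \eqref{eq:crude} and the inequality $\sum_l|b_{l,t}|^2\leq\tr A_t$. Hence
\begin{equation}\label{eq:logdet}
\frac12\log\det S_0-\frac12\E\log\det S_T=\E\int_0^T\sum_l\Big(\frac12|b_{l,t}|^2+\frac14\|M_{l,t}\|^2\Big)dt.
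\end{equation}

Next, $h(\Theta\mu)-\E h(\Theta\mu_T)$ is the mutual information
\[
I(\Theta X;\eta_T)=I(X;\eta_T)-I(X;\eta_T\,|\,\Theta X).
\]
The formula of Guo, Shamai and Verd\'u \cite{GSV05} gives $I(X;\eta_T)=\frac12\int_0^T\E|X-a_t|^2dt$. Applying it also conditionally on $\Theta X$ and subtracting, we find
\begin{align}
h(\Theta\mu)-\E h(\Theta\mu_T)&=\frac12\int_0^T\E\big|\E[X\,|\,\Theta X,\eta_t]-a_t\big|^2dt\notag\\
&=\frac12\,\E\int_0^T\sum_l\big(|b_{l,t}|^2+\E_tR_{l,t}^2\big)dt.\label{eq:info}
\end{align}
Subtracting \eqref{eq:info} from \eqref{eq:logdet} proves \eqref{eq:identity}.

On $\{\tau<T\}$, the conditional law of $X$ given $\cF_\tau$ is $\mu_\tau$. Also, $B_{\tau+\cdot}-B_\tau$ is a Brownian motion independent of $X$ and $\cF_\tau$. Thus $(\mu_{\tau+s})_{s\geq0}$ is the localization of $\mu_\tau$. By \eqref{eq:identity} for $\mu_\tau$ and by \eqref{eq:slicing},
\[
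\E\Big[\int_\tau^T\Xi(\mu_t,\Theta)\,dt\,\Big|\,\cF_\tau\Big]\leq\cD(\Theta\mu_\tau)\leq Ck\qquad\text{on }\{\tau<T\}.
\]
This gives \eqref{eq:stopped}.
\end{proof}

If we dropped the negative term in \eqref{eq:xi}, the estimates below would give only the bound $Ck^2/d$ in Theorem \ref{thm:proj}. That term, however, cancels the positive one to leading order. Write
\[
K=\kappa_3(Y),\qquad L=\kappa_4(Y),
\]
and define a symmetric form by
\[
\wt K(x,y,z)=\tfrac13\big\{K(\Sigma x,y,z)+K(x,\Sigma y,z)+K(x,y,\Sigma z)\big\}.
\]
Its trace is
\begin{equation}\label{eq:trKt}
\tr\wt K=\tfrac23K(\Sigma,\cdot)+\tfrac13\Sigma\tr K.
\end{equation}

\begin{lemma}\label{lem:cancel}
With $\Theta'=S^{-1/2}\Theta$, we have
\[
\Xi(Y,\Theta)\leq\frac12\|K[\Theta']\|\,\|\wt K[\Theta']\|+\frac18\|L[\Theta']\|\sum_l\|M_l\|^2.
\]
\end{lemma}

\begin{proof}
Put $q_l=\frac12(U^\top M_lU-\tr M_l)$. Since $U=\Theta'Y$ is isotropic,
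\[
2\E[R_lq_l]=\|M_l\|^2-K[\Theta'](M_l,b_l),\qquad\E q_l^2=\frac12\|M_l\|^2+\frac14L[\Theta'](M_l,M_l).
\]
Inserting $\E R_l^2\geq2\E[R_lq_l]-\E q_l^2$ into \eqref{eq:xi}, we get
\[
\Xi(Y,\Theta)\leq\frac12\sum_lK[\Theta'](M_l,b_l)+\frac18\sum_lL[\Theta'](M_l,M_l).
\]
Let $\theta'_1,\dots,\theta'_k$ be the rows of $\Theta'$. Then $\sum_l(M_l)_{ij}(b_l)_m=K(\theta'_i,\theta'_j,\Sigma\theta'_m)$. Because $K[\Theta']$ is symmetric, it follows that
\[
\sum_lK[\Theta'](M_l,b_l)=\langle K[\Theta'],\wt K[\Theta']\rangle.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Cumulant bound}

We now average the bound of Lemma \ref{lem:cancel} over a log-concave frame. The first lemma is a standard consequence of a Poincar\'e inequality; compare \cite{El13} for $r=3$.

\begin{lemma}\label{lem:slice}
Let $\xi$ be isotropic and log-concave in $\R^d$. For $r=3,4$ and every unit vector $u$, we have $\|\kappa_r(\xi)(u,\cdot)\|\leq C$. In particular, $\|\kappa_r(\xi)\|^2\leq Cd$.
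\end{lemma}

\begin{proof}
For a symmetric matrix $M$, we have $\kappa_3(\xi)(M,u)=\Cov(u\cdot\xi,\xi^\top M\xi)\leq C\|M\|$ by \eqref{eq:quad}. For a symmetric trilinear form $T$, put $p(x)=T(x^3)-3\tr T\cdot x$. Then $\langle\kappa_4(\xi)(u,\cdot),T\rangle=\Cov(u\cdot\xi,p(\xi))$. Also $\nabla p(x)=3(T(x^2,\cdot)-\tr T)$, so \eqref{eq:kls} and \eqref{eq:quad} give $\Var p(\xi)\leq C\|T\|^2$.
\end{proof}

\begin{lemma}\label{lem:frame}
Let $\Theta$ be a log-concave frame of size $k$, with $k^2\leq d$, and let $T$ be a deterministic symmetric form on $\R^d$. If $T$ has order three, then
\begin{equation}\label{eq:frame3}
\E\|T[\Theta]\|^2\leq C\,\frac{k}{d^2}\Big(\|T\|^2+\frac{|\tr T|^2}{\sqrt d}\Big).
\end{equation}
If $T$ has order four, then
\begin{equation}\label{eq:frame4}
\E\|T[\Theta]\|^2\leq\frac{C}{d^2}\Big(\|T\|^2+\frac{\|\tr T\|^2}{\sqrt d}+\frac{(\tr\tr T)^2}{d}\Big).
\end{equation}
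\end{lemma}

\begin{proof}
Let $\xi$ be isotropic and log-concave, and put $v_j=\E\|T(\xi^j,\cdot)\|^2$. Then $v_1=\|T\|^2$. Applying \eqref{eq:kls} to each entry gives
\[
v_j\leq\|\E T(\xi^j,\cdot)\|^2+Cv_{j-1}.
\]
We have $\E T(\xi^2,\cdot)=\tr T$. By Lemma \ref{lem:slice}, $\|\E T(\xi^3,\cdot)\|^2\leq Cd\|T\|^2$. In order four, the same lemma gives
\[
|\E T(\xi^4)|=|3\tr\tr T+\langle T,\kappa_4(\xi)\rangle|\leq3|\tr\tr T|+C\sqrt d\,\|T\|.
\]
Since $\|\tr T\|^2\leq d\|T\|^2$, we conclude that
\[
v_2\leq C(\|T\|^2+\|\tr T\|^2),\qquad v_3\leq Cd\|T\|^2,\qquad v_4\leq C\big(d\|T\|^2+(\tr\tr T)^2\big),
\]
where the last bound concerns order four. Denote these three upper bounds by $\bar v_2,\bar v_3,\bar v_4$. They do not depend on the law of $\xi$.

For order three, $d^3\|T[\Theta]\|^2=\sum_{i,j,l}T(\xi_i,\xi_j,\xi_l)^2$. Group the terms according to which indices coincide. Independence and isotropy give
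\[
d^3\,\E\|T[\Theta]\|^2\leq k^3\|T\|^2+3k^2\bar v_2+k\bar v_3.
\]
As $k^2\leq d$, this proves \eqref{eq:frame3}.

For order four, a term with four distinct indices has expectation $\|T\|^2$. A term with exactly three distinct indices has expectation at most $\bar v_2$. At most $Ck^2$ terms remain. By polarization, each $T(\xi_i,\xi_j,\xi_l,\xi_m)$ is a fixed linear combination of the values $T(\zeta^4)$ with $\zeta=\pm\xi_i\pm\xi_j\pm\xi_l\pm\xi_m$. Each such $\zeta$ is $\lambda$ times an isotropic log-concave vector, for some $0\leq\lambda\leq4$. So each remaining term has expectation at most $C\bar v_4$. Altogether,
\[
d^4\,\E\|T[\Theta]\|^2\leq C(k^4\|T\|^2+k^3\bar v_2+k^2\bar v_4),
\]
which proves \eqref{eq:frame4}.
\end{proof}

For a centered log-concave vector $Y$ with covariance matrix $\Sigma$, define
\[
\beta(Y)=\max\big\{1,(d^{-1}\tr\Sigma^8)^{1/8}\big\},\qquad
\cK(Y)=\|K\|^2+\|\wt K\|^2+\frac{|\tr K|^2+|\tr\wt K|^2}{\sqrt d}.
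\]

\begin{proposition}\label{prop:static}
We have $\cK(Y)\leq C\beta(Y)^5d$. Moreover, let $a\in(0,1]$, and let $\Theta$ be a log-concave frame of size $k$, with $k^2\leq d$. Then
\begin{equation}\label{eq:static}
\E_\Theta\Big[\Xi(Y,\Theta)_+\,1\big\{\Theta\Sigma\Theta^\top\succeq\tfrac a2I_k\big\}\Big]\leq C_a\,\frac{k}{d^2}\,\beta(Y)^2\cK(Y),
\end{equation}
where $\E_\Theta$ is the expectation over the frame and $C_a$ depends only on $a$.
\end{proposition}

\begin{proof}
Write $\beta=\beta(Y)$. Then $\tr\Sigma^j\leq\beta^jd$ for $1\leq j\leq8$, and $\|\Sigma\|_{op}\leq\beta d^{1/8}$. Work in an eigenbasis of $\Sigma$, with eigenvalues $\lambda_i$, and let $\xi=\Sigma^{-1/2}Y$. We have
\[
K_{ijl}^2=\lambda_i\lambda_j\lambda_l\,\kapp_{ijl}^2\leq(\lambda_i^3+\lambda_j^3+\lambda_l^3)\,\kapp_{ijl}^2,\qquad\text{where }\kapp=\kappa_3(\xi).
\]
Similar bounds hold for $\wt K_{ijl}=\frac13(\lambda_i+\lambda_j+\lambda_l)K_{ijl}$ and for $L$. Summing and using Lemma \ref{lem:slice}, we get
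\begin{equation}\label{eq:schatten}
\|K\|^2\leq C\tr\Sigma^3,\qquad\|\wt K\|^2\leq C\tr\Sigma^5,\qquad\|L\|^2\leq C\tr\Sigma^4.
\end{equation}
By \eqref{eq:bessel} and \eqref{eq:quad},
\[
|K(M,\cdot)|^2\leq C\|\Sigma\|_{op}\|\Sigma^{1/2}M\Sigma^{1/2}\|^2.
\]
Together with \eqref{eq:trKt}, this gives $|\tr K|^2+|\tr\wt K|^2\leq C\beta^5d^{11/8}$. The first assertion follows.

Next, $L(M,M')=\Cov(Y^\top MY,Y^\top M'Y)-2\tr(M\Sigma M'\Sigma)$. Hence, by \eqref{eq:quad},
\[
|L(M,M')|\leq C\|\Sigma^{1/2}M\Sigma^{1/2}\|\,\|\Sigma^{1/2}M'\Sigma^{1/2}\|.
\]
Therefore $\|\tr L\|^2\leq C\|\Sigma\|^2\|\Sigma\|_{op}^2\leq C\beta^4d^{5/4}$ and $|\tr\tr L|\leq C\beta^2d$. By \eqref{eq:frame4} and \eqref{eq:schatten},
\begin{equation}\label{eq:L}
\E_\Theta\|L[\Theta]\|^2\leq C\beta^4/d.
\end{equation}

Put $F=\sum_l\|\Theta K(\cdot,\cdot,e_l)\Theta^\top\|^2$. By \eqref{eq:frame2},
\[
\E_\Theta F\leq\frac{C}{d^2}\big(k^2\|K\|^2+k|\tr K|^2\big)\leq C\,\frac{k\sqrt d}{d^2}\,\cK(Y).
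\]
The variable $F$ is a non-negative polynomial of degree four in the log-concave vector $(\xi_1,\dots,\xi_k)$. For such polynomials the $L^2$ norm is at most $C$ times the $L^1$ norm \cite{CW01}. So the same bound holds for $(\E_\Theta F^2)^{1/2}$.

On the event in \eqref{eq:static}, we have $\|S^{-1/2}\|_{op}^2\leq2/a$, and Lemma \ref{lem:cancel} gives
\[
\Xi(Y,\Theta)\leq C_a\big(\|K[\Theta]\|^2+\|\wt K[\Theta]\|^2+\|L[\Theta]\|\,F\big).
\]
Apply \eqref{eq:frame3} to the first two terms. For the third, use the Cauchy--Schwarz inequality, \eqref{eq:L} and the bound on $F$. This proves \eqref{eq:static}.
\end{proof}

\subsection{Stochastic localization}

In this subsection, $\mu$ is isotropic, log-concave and compactly supported. Given $\cF_t$, let $Y^{(t)}$ have the law of $\sqrt{1\vee t}\,(X-a_t)$. Its covariance matrix is $\Sigma_t=(1\vee t)A_t$. We write $K_t$, $\beta_t$ and $\cK_t$ for the corresponding values of $K$, $\beta$ and $\cK$. These are $\cF_t$-measurable, and
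\begin{equation}\label{eq:scale}
\Xi(\mu_t,\Theta)=\frac{\Xi(Y^{(t)},\Theta)}{1\vee t}.
\end{equation}

For early times, we use a theorem that Klartag and Lehec \cite{KL25b} proved by the method of Guan \cite{Gu24}. There is a universal $\alpha>0$ such that the eigenvalues of $A_t$ satisfy
\[
\sum_{i=1}^dP(\lambda_i(A_t)\geq3)\leq Cd\exp(-t^{-\alpha}),\qquad t>0.
\]
Since $A_t\preceq I_d/t$, it follows that $\E\tr A_t^8\leq3^8d+Cd\,t^{-8}\exp(-t^{-\alpha})\leq Cd$. Thus
\begin{equation}\label{eq:guan}
\E\beta_t^8\leq C,\qquad0\leq t\leq1.
\end{equation}

For $t\geq1$, we have $0\preceq\Sigma_t\preceq I_d$, so $\beta_t=1$. We measure the distance from the Gaussian case by
\[
H_t=I_d-\Sigma_t,\qquad m_t=\tr H_t.
\]

\begin{lemma}\label{lem:late}
For $t\geq1$, the following hold.
\begin{itemize}
\item[\rm(i)] $\|K_t\|^2\leq4m_t$, and $|K_t(M,\cdot)|^2\leq4\|M\|^2$ for every symmetric matrix $M$.
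\item[\rm(ii)] $\E|\tr K_t|^2\leq12\,\E m_t$ and $\E\cK_t\leq C\,\E m_t$.
\item[\rm(iii)] $\int_1^\infty\E m_s\,ds/s\leq Cd$.
\item[\rm(iv)] $\E\,\cD(\Theta\mu_t)\leq\frac12\int_t^\infty\E m_s\,ds/s$ for every deterministic $\Theta$ of full row rank.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix the path up to time $t$. The vector $Y=Y^{(t)}$ has Poincar\'e constant at most $1$. Hence the bilinear form
\[
q(f,g)=\E[\nabla f(Y)\cdot\nabla g(Y)]-\Cov(f(Y),g(Y))
\]
is positive semidefinite. Take $f(y)=y^\top My$ and $g(y)=u\cdot y$. Then $q(f,g)=-K_t(M,u)$, $q(f,f)\leq4\|M\|^2$ and $q(g,g)=u^\top H_tu$. By the Cauchy--Schwarz inequality,
\[
K_t(M,u)^2\leq4\|M\|^2\,u^\top H_tu.
\]
Taking $u=e_l$ and optimizing over $M$ gives $\|K_t(\cdot,\cdot,e_l)\|^2\leq4(H_t)_{ll}$, and hence the first claim. The second follows from $H_t\preceq I_d$.

(ii) The vector $\eta_t/\sqrt t$ has the law of $\sqrt tX+G$, with $G$ standard Gaussian and independent of $X$. Write its density as $e^{-V}$. Up to an additive constant,
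\[
V(y)=\frac{|y|^2}{2}-\log\int e^{\sqrt t\,y\cdot x-t|x|^2/2}\mu(dx).
\]
At $y=\eta_t/\sqrt t$, we have $\Hess V=H_t$, $\nabla^3V=-K_t$ and $\nabla\Delta V=-\tr K_t$. The derivatives of $V$ of order at least two are bounded and the density has Gaussian decay, so integration by parts is justified. It gives
\begin{equation}\label{eq:fisher}
\E|\nabla V|^2=\E\Delta V=\E m_t.
\end{equation}
It also gives the Bochner formula
\[
\E(\Delta\varphi-\nabla V\cdot\nabla\varphi)^2=\E\|\Hess\varphi\|^2+\E[\nabla\varphi^\top H_t\nabla\varphi]
\]
for $\varphi=\partial_iV$. Summing over $i$ and using (i), we obtain
\[
\E|\tr K_t+H_t\nabla V|^2=\E\|K_t\|^2+\E\tr H_t^3\leq5\,\E m_t.
\]
Since $|H_t\nabla V|\leq|\nabla V|$, the first claim follows from \eqref{eq:fisher}.

For the second claim, $\Sigma_t\preceq I_d$ implies $\|\wt K_t\|\leq\|K_t\|$. By \eqref{eq:trKt} and (i),
\[
|\tr\wt K_t|\leq|\tr K_t|+|K_t(H_t,\cdot)|\leq|\tr K_t|+2\sqrt{m_t}.
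\]
Hence $\cK_t\leq C(m_t+|\tr K_t|^2)$.

(iii) By \eqref{eq:fisher}, the Fisher information of $X+G/\sqrt s$ equals $s\,\E m_s$. De Bruijn's identity therefore gives
\begin{equation}\label{eq:debruijn}
h(X+G/\sqrt t)-h(X)=\frac12\int_t^\infty\E m_s\,\frac{ds}{s}.
\end{equation}
Take $t=1$. We have $h(X+G)\leq\frac d2\log(4\pi e)$, and $h(X)\geq-Cd$ by \eqref{eq:slicing}. This proves (iii).

(iv) By \eqref{eq:pyth} and the data processing inequality, $\cD(\Theta\mu_t)\leq\KL(\mu_t\|N(a_t,I_d/t))$. Moreover,
\begin{equation}\label{eq:condent}
\E h(\mu_t)=h(X)+\frac d2\log\frac{2\pi e}{t}-h(X+G/\sqrt t).
\end{equation}
Consequently,
\[
\E\KL\big(\mu_t\,\|\,N(a_t,I_d/t)\big)=h(X+G/\sqrt t)-h(X)-\tfrac12\E m_t,
\]
and \eqref{eq:debruijn} applies.
\end{proof}

To use Proposition \ref{prop:static}, we need to know that $\Sigma_t$ does not degenerate. Define
\[
\bar\Sigma_t=\E[A_1\,|\,\cF_t]\quad(t\leq1),\qquad\bar\Sigma_t=\Sigma_t\quad(t\geq1).
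\]
By \eqref{eq:dA}, $(A_t)$ is a matrix supermartingale. Hence
\begin{equation}\label{eq:bar}
0\preceq\bar\Sigma_t\preceq I_d,\qquad\bar\Sigma_t\preceq\Sigma_t,\qquad t\geq0.
\end{equation}
The process $N_t=\tr\bar\Sigma_t$ has continuous paths, since $N_t$ is a continuous function of $(t,\eta_t)$.

\begin{lemma}\label{lem:stop}
There is a universal $a\in(0,1]$ such that $\tau=\inf\{t\geq0:N_t\leq ad\}$ satisfies $P(\tau<\infty)\leq C/d$.
\end{lemma}

\begin{proof}
By \eqref{eq:condent} and \eqref{eq:slicing}, $\E h(\mu_1)\geq-Cd$. On the other hand, since Gaussian measures maximize entropy,
\[
\E h(\mu_1)\leq\frac d2\log\Big(2\pi e\,\frac{\E\tr A_1}{d}\Big).
\]
Hence $N_0=\E\tr A_1\geq2ad$ for a universal $a\in(0,1]$.

On $[0,1]$, the process $N$ is a martingale. The variable $N_1$ is a function of $\eta_1$ whose gradient is $\tr K_1$, and $|\tr K_1|^2\leq4d$ by Lemma \ref{lem:late}(i). Since $\eta_1/\sqrt2$ is isotropic and log-concave, \eqref{eq:kls} gives $\Var N_1\leq Cd$.

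For $t\geq1$, \eqref{eq:dA} gives
\[
dN_t=t^{-1/2}\tr K_t\cdot d\wt B_t+t^{-1}\tr(\Sigma_tH_t)\,dt.
\]
The drift is non-negative. By Lemma \ref{lem:late}(ii) and (iii), the martingale part has expected total quadratic variation
\[
\int_1^\infty\E|\tr K_t|^2\,\frac{dt}{t}\leq Cd.
\]
Thus $N_t-N_0$ is bounded below, for all $t\geq0$, by a continuous martingale that starts at $0$ and has second moment at most $Cd$. Doob's inequality gives $P(\tau<\infty)\leq Cd/(ad)^2$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:proj}}

We proceed in two steps.
\medskip

\noindent\textbf{Step 1.} Suppose that $\mu$ has compact support. Take the localization of $\mu$ to be independent of the frame $\Theta$. Let $a$ and $\tau$ be as in Lemma \ref{lem:stop}, and choose the constant $c\leq1$ in the theorem so that Lemma \ref{lem:smin} applies with this $a$.

Apply \eqref{eq:stopped} conditionally on $\Theta$ and let $T\to\infty$. By Lemma \ref{lem:late}(iii) and (iv), the first term on the right tends to $0$. Using \eqref{eq:scale} and Lemma \ref{lem:stop}, we obtain
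\begin{equation}\label{eq:main}
\E\,\cD(\Theta\mu)\leq\int_0^\infty\E\big[1_{\{t<\tau\}}\,\Xi(Y^{(t)},\Theta)_+\big]\frac{dt}{1\vee t}+C\,\frac kd.
\end{equation}
We split the integral according to the event $\mathcal G_t=\{\Theta\Sigma_t\Theta^\top\succeq\frac a2I_k\}$.

By Proposition \ref{prop:static}, \eqref{eq:guan} and Lemma \ref{lem:late}, the contribution of $\mathcal G_t$ is at most
\[
C\,\frac{k}{d^2}\left(d\int_0^1\E\beta_t^7\,dt+\int_1^\infty\E m_t\,\frac{dt}{t}\right)\leq C\,\frac kd.
\]

On $\{t<\tau\}$, Lemma \ref{lem:smin} applies to $M=\bar\Sigma_t$. By \eqref{eq:bar}, we get $P(\mathcal G_t^c\,|\,\cF_t)\leq Ce^{-c\sqrt d}$ on this event. We combine this with bounds on $\Xi$ that hold for every $\Theta$ of rank $k$. For $t\leq1$, \eqref{eq:crude} gives $\Xi(Y^{(t)},\Theta)\leq Ck^2\tr A_t$, and $\E\tr A_t\leq d$. For $t\geq1$, we claim that
\[
\Xi(Y^{(t)},\Theta)\leq Ck^2m_t.
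\]
If $m_t>1/2$, this follows from the first bound in \eqref{eq:crude}. If $m_t\leq1/2$, then $\Sigma_t\succeq\frac12I_d$, and it follows from the second bound in \eqref{eq:crude} and Lemma \ref{lem:late}(i). By Lemma \ref{lem:late}(iii), the contribution of $\mathcal G_t^c$ to \eqref{eq:main} is therefore at most $Ck^2d\,e^{-c\sqrt d}\leq Ck/d$. This proves the theorem for compactly supported $\mu$.
\medskip

\noindent\textbf{Step 2.} For general $\mu$, let $\mu^{(j)}$ be obtained by conditioning $\mu$ on the ball of radius $j$ and putting the result in isotropic position, using the symmetric square root of its covariance matrix. Then $\mu^{(j)}\to\mu$ weakly. For every $\Theta$ of rank $k$,
\[
\cD(\Theta\mu^{(j)})=\KL\big(\Theta\mu^{(j)}\,\|\,N(0,\Theta\Theta^\top)\big).
\]
Relative entropy is lower semicontinuous under weak convergence. Fatou's lemma and Step 1 complete the proof.\qed

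\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

The two arrays are separated by the skewness of their entries. Suppose that all the coordinates are i.i.d.\ copies of a variable $\xi$ with mean $0$, variance $1$ and third moment $s$. We need only the centered exponential law, for which $s=2$, and the normal law, for which $s=0$. Put $T=\sum_{i<j}W_{ij}^3$. Expanding the cube gives
\[
\E[W_{12}^3\,|\,X_1]=\frac{s}{d^{3/2}}\sum_{l=1}^dX_{1l}^3,
\qquad\text{so that}\qquad
\E T=\binom n2\frac{s^2}{\sqrt d}.
\]
Terms of $T$ with disjoint pairs of indices are independent. For terms sharing one index,
\[
\Cov(W_{12}^3,W_{13}^3)=\Var\big(\E[W_{12}^3\,|\,X_1]\big)\leq C/d^2.
\]
Also $\E W_{12}^6\leq C$, because $W_{12}$ is a normalized sum of i.i.d.\ centered variables with bounded sixth moment. Under both laws, therefore,
\[
\Var T\leq C\Big(n^2+\frac{n^3}{d^2}\Big).
\]
The two means of $T$ are $4\binom n2/\sqrt d$ and $0$. Applying Chebyshev's inequality to the event $\{T>2\binom n2/\sqrt d\}$, we obtain
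\[
\dtv(W,W^G)\geq1-C\Big(\frac{d}{n^2}+\frac{1}{nd}\Big).
\]
The right side tends to $1$ when $d/n^2\to0$.\qed

\end{document}
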